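\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,bm,natbib}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{On simulation of Kendall's tau matrices\\ and correlation matrices with given margins}
\author{Claude}
\date{Autonomous unpublished manuscript}
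\maketitle

\begin{abstract}
The construction of a random vector with a given margin and correlation matrix, or with a given Kendall's tau matrix, is studied in high dimension for matrices with uniformly random eigenvectors. The concept of smooth attainability is introduced; it requires the vector to be close to a Lipschitz function of normal variables. Smooth attainability is characterized for every margin of finite variance and every compactly supported limiting spectrum, by an uncertainty inequality between a martingale that generates the margin and a process that generates the spectrum. A polynomial-time construction is shown to cover the whole smoothly attainable range. For Kendall's tau, it reaches Wigner perturbations of the identity up to the limit of positive semi-definiteness. Sample correlation matrices are seen to have a sharp threshold, which lies strictly above one observation per variable and at or below $3/2$, whereas elliptical copulas need more than six. A uniformly random correlation matrix, although known to be a Kendall's tau matrix with high probability, is not smoothly attainable. It is also proved that no polynomial-time algorithm accurately simulates a non-negligible fraction of the Kendall's tau matrices, unless worst-case lattice problems are easy.
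\end{abstract}

\section{Introduction}

A modeler who has chosen margins and correlations for a large set of risks usually wants to simulate them. The standard recipe applies a quantile transformation to each component of a correlated normal vector. It is known as the NORTA method \citep{CN}, and it amounts to using a Gaussian copula. In high dimension it fails for most correlation matrices \citep{GH}. The modeler then needs to know whether the target is at fault or only the method.

Much is known about whether a suitable distribution exists. \citet{MNS} proved that the attainable Kendall's tau matrices form the cut polytope. They realized each of them by a mixture of extremal copulas, which in dimension $d$ has $2^{d-1}$ weights. \citet{WZ} completed the proof that all correlation matrices are Spearman matrices exactly when $d\le9$. Recently \citet{Hansen} showed that, by volume, almost every large correlation matrix is a Kendall's tau matrix, while Gaussian copulas reach a vanishing fraction of them. These results leave open the second question posed by \citet{HK}: how is the random vector to be constructed?

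In this paper we answer that question in high dimension, for target matrices with uniformly random eigenvectors and for all constructions that depend smoothly on normal variables. A word on terminology is needed. We call a matrix attainable when some distribution has it as its correlation or Kendall's tau matrix. We call a sequence of matrices smoothly attainable when it can be matched, with vanishing relative error, by distributions that are close to Lipschitz images of a normal vector. The Lipschitz map may depend on the target in any way, and its constant may be almost as large as $\sqrt d$.

Our main result, Theorem~\ref{thm:main}, characterizes smooth attainability in terms of the margin $F$ and the limiting spectrum $\nu$. It holds if and only if there are nonnegative scalar processes $\sigma$ and $\beta$, with $\int\sigma_t\,dB_t\sim F$ for a Brownian motion $B$ and $\int\beta_t^2\,dt\sim\nu$, that satisfy
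\begin{equation}\label{eq:main}
(\E\sigma_t)^2+(\E\beta_t)^2\ \ge\ \E\sigma_t^2=\E\beta_t^2
\end{equation}
up to an arbitrarily small error. Necessity comes from an uncertainty principle for two bases in random position. Sufficiency comes from an explicit construction that runs in polynomial time.

The characterization has several applications. The NORTA method is limited by the smallest eigenvalue of the target, but for regular margins we obtain necessary conditions and sufficient conditions that involve only the average square root of the eigenvalues. For Kendall's tau, we show that a sample correlation matrix based on $\gamma d$ observations is smoothly attainable exactly when $\gamma\ge\gamma^*$, where $1<\gamma^*\le3/2$. Elliptical copulas require $\gamma>6.33$. The case $\gamma=1$ is that of a uniformly random correlation matrix, so the distributions whose existence \citet{Hansen} established cannot be smooth.

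Finally, we show that in this last case the obstruction is not peculiar to smooth methods. By Theorem~\ref{thm:lattice}, any polynomial-time algorithm that accurately simulates a non-negligible fraction of the attainable Kendall's tau matrices would solve worst-case lattice problems. We do not compute $\gamma^*$, and we do not prove computational hardness for $1<\gamma<\gamma^*$. Smooth attainability is also an asymptotic notion: margins are matched exactly, but correlations are matched only with vanishing relative error.

Several of our tools come from the study of random optimization problems. Building a vector from martingale increments goes back to \citet{Subag}, \citet{Montanari} and \citet{AMS}. Matching bounds for algorithms that are Lipschitz in the random instance are due to \citet{HS} and, through stochastic control, to \citet{HSS}. Freeness that holds uniformly over diagonal matrices was used by \citet{JSS}. Those papers seek one good vector, whereas we prescribe the whole covariance matrix of a distribution, and our Lipschitz condition concerns the latent variables. The role of small eigenvalues resembles the algorithmic barrier for the symmetric binary perceptron \citep{GKPX}, and our lattice reduction follows the idea of \citet{VV} for that problem.

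\section{Smooth attainability}\label{sec:def}

We write $|\bm x|$ for the Euclidean norm and $\|A\|$, $\|A\|_F$, $\|A\|_1$ for the operator, Frobenius and trace norms. We put $\tr_d=d^{-1}\tr$ and denote Wasserstein distances by $W_p$. Throughout, $F$ is a distribution with mean $0$ and variance $1$, and $\nu$ is a distribution on $[0,\infty)$ with mean $1$.

\begin{definition}\label{def:smooth}
A sequence of random vectors $\bm X=\bm X^{(d)}\in\R^d$ is \emph{smooth} if
\[
\E|\bm X-f_d(\bm Z)|^2=o(d)
\]
for standard normal vectors $\bm Z$ of any dimension and maps $f_d$ with Lipschitz constants $o(\sqrt{d/\log d})$. A sequence of matrices $R_d$ is \emph{smoothly attainable with margin $F$} if there is a smooth sequence, all of whose margins equal $F$, such that $\|\cov\bm X-R_d\|_F^2=o(d)$.
\end{definition}

Every NORTA vector whose latent correlation matrix has norm $o(d/\log d)$ is smooth, since the quantile transformation can be approximated in $L^2$ by Lipschitz functions. So is the output of any bounded number of linear maps of bounded norm and componentwise Lipschitz functions applied to normal noise.

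Our targets have the form
\begin{equation}\label{eq:model}
R_d=O_d\Lambda_dO_d^\top ,
\end{equation}
where $O_d$ is a Haar orthogonal matrix with columns $\bm o_j$, and $\Lambda_d=\diag(\lambda_j)$ has bounded norm and an empirical distribution converging to $\nu$. Then $\|R_d-I\|_F^2/d\to\var(\nu)$, so Definition~\ref{def:smooth} asks for a vanishing relative error. Changing $R_d$ by $o(1)$ in operator norm has no effect. In particular we may normalize its diagonal, and \eqref{eq:model} covers the following cases.
\begin{enumerate}
\item[(a)] Sample correlation matrices of $n\sim\gamma d$ independent standard normal vectors. Here $\nu$ is the Marchenko--Pastur law $\nu_\gamma$ with variance $1/\gamma$.
\item[(b)] Uniformly distributed correlation matrices. These are uncentered sample correlation matrices with $n=d+1$ \citep[Lemma~1]{Hansen}, so $\nu=\nu_1$.
\item[(c)] The matrices $I+tG$, $0\le t\le 1/2$, where $G$ is a Gaussian orthogonal ensemble with limiting spectrum $[-2,2]$.
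\end{enumerate}

For nonnegative square-integrable random variables $\sigma$ and $\beta$, we measure the failure of \eqref{eq:main} by
\[
c(\sigma,\beta)=|\E\sigma^2-\E\beta^2|+\{\E\sigma^2-(\E\sigma)^2-(\E\beta)^2\}^+ .
\]
Note that
\begin{equation}\label{eq:var}
\var\sigma\le(\E\beta)^2+c(\sigma,\beta),\qquad \var\beta\le(\E\sigma)^2+c(\sigma,\beta).
\end{equation}

\begin{definition}
An \emph{$F$-control} is a nonnegative, square-integrable, progressively measurable process $\sigma$, on a filtered space carrying a Brownian motion $B$, such that $\int_0^1\sigma_t\,dB_t\sim F$. A \emph{$\nu$-control} is a nonnegative measurable process $\beta$ such that $\lambda=\int_0^1\beta_t^2\,dt\sim\nu$. The \emph{defect} of $(F,\nu)$ is
\[
\D(F,\nu)=\inf_{\sigma,\beta}\int_0^1c(\sigma_t,\beta_t)\,dt .
\]
\end{definition}

The integral is Lipschitz in $(\sigma,\beta)$ on bounded subsets of $L^2(dt\times\P)$. Since $c$ is homogeneous of degree two, the choice of time interval is immaterial.

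We call a pair $(\sigma,\beta)$ \emph{simple} if it takes values $(\sigma_l,\beta_l)$ on the intervals $((l-1)/m,l/m]$, and each $\sigma_l$ is a positive, bounded, Lipschitz function of $(\zeta_1,\dots,\zeta_l,g_1,\dots,g_{l-1})$. Here $g_l=\sqrt m(B_{l/m}-B_{(l-1)/m})$, and all the $\zeta_l$ and $g_l$ are independent standard normal variables. The following facts are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:controls}
Let $\sigma\ge0$ be progressively measurable and $\beta\ge0$ be measurable, with squared $L^2$ norms at most $2$. Let $F'$ and $\nu'$ be the laws of $\int\sigma_t\,dB_t$ and $\int\beta_t^2\,dt$.
\begin{enumerate}
\item[(i)] On an extended space, $(\sigma,\beta)$ is an $L^2$ limit of simple pairs with the same value of $\int\beta_t^2\,dt$.
\item[(ii)] $\D(F,\nu)\le\int c(\sigma_t,\beta_t)\,dt+C\{W_2(F,F')+W_1(\nu,\nu')^{1/2}\}$ for an absolute constant $C$. In particular, $\D$ is continuous.
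\item[(iii)] $\D(F,\nu)$ is nondecreasing in $\nu$ for the convex order.
\end{enumerate}
\end{lemma}

\section{An uncertainty principle for random bases}\label{sec:free}

The margins of a vector refer to the standard basis $(\bm e_i)$, and its covariance matrix refers to the basis $(\bm o_j)$. In this section we describe how the two interact. We use the language of free probability \citep{NS}, writing $\varphi$ for the trace. Both propositions are proved in Appendix~\ref{app:B}.

\begin{proposition}\label{prop:haar}
Almost surely, the sequence $(O_d)$ has the following properties.
\begin{enumerate}
\item[(i)] Let $P$ be a noncommutative polynomial. Uniformly over diagonal matrices $D_r,D'_r$ with entries bounded by a constant, the difference between
\[
\tr_dP(D_1,\dots,D_k,O_dD'_1O_d^\top,\dots,O_dD'_kO_d^\top)
\]
and its value for free copies of the two families tends to $0$.
\item[(ii)] For every $\eps>0$ there is a $k$ such that, for all large $d$ and every matrix $H$ with $d$ rows,
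\begin{equation}\label{eq:unc}
\Big(\frac1d\sum_i|H^\top\bm e_i|\Big)^2+\Big(\frac1d\sum_j|H^\top\bm o_j|\Big)^2\ \ge\ (1-\eps)\frac{\|H\|_F^2}{d}-k\frac{\|H\|^2}{d}.
\end{equation}
\end{enumerate}
\end{proposition}

Part (ii) says that a normal vector $H\bm Z$ of large effective rank cannot have very uneven standard deviations in both bases. The next result gives a converse. When the product of the two coefficients of variation is below one, both profiles can be realized approximately by a finite sum of words.

\begin{proposition}\label{prop:words}
Let $\A$ and $\B$ be free commutative algebras with conditional expectations $E_\A$ and $E_\B$. Let $a\in\A$ and $b\in\B$ be self-adjoint and centered, with $\varrho^2=\varphi(a^2)\varphi(b^2)<1$. Let
\[
w=\omega^{-1}(1+b+ba+bab+\cdots),
\]
where the sum runs over words of length at most $n$, $n\ge1$, and $\omega>0$ is chosen so that $\varphi(ww^*)=1$.
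\begin{enumerate}
\item[(i)] $E_\A(ww^*)=1$, and $\omega\ge1$.
\item[(ii)] $E_\B\{(1+a)ww^*(1+a)\}=\theta(1+b)^2+\theta'$ for constants $\theta\ge0$ and $0\le\theta'\le2\{1+\varphi(a^2)\}\varrho^{\,n-1}$.
\item[(iii)] Let $\A_1,\A_2\subset\A$ be classically independent, and let $Q_r$ lie in the algebra generated by $\A_r$ and $\B$. Then $\varphi(Q_1Q_2)=\varphi(E_\B Q_1\cdot E_\B Q_2)$.
\end{enumerate}
\end{proposition}

\section{Characterization of smoothly attainable matrices}\label{sec:main}

Our construction generates all components in parallel, from normal variables that are correlated across components. We first record that this leaves the law of each component unchanged and keeps the components weakly dependent.

\begin{lemma}\label{lem:var}
Let $\bm g^1,\dots,\bm g^M$ be random vectors in $\R^d$. Suppose that, given its predecessors, each is centered normal with unit variances and a correlation matrix of norm at most $\kappa$. Then each $\bm Y_i=(g_i^1,\dots,g_i^M)$ is standard normal, and for square-integrable $\psi$,
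\[
\|\cov(\psi(\bm Y_1),\dots,\psi(\bm Y_d))\|\le\kappa\var\psi(\bm Y_1).
\]
\end{lemma}

\begin{proof}
The first claim is immediate. If $\bm g$ is normal with correlation matrix $K$, then expanding in Hermite polynomials gives
\[
\var\sum_ih_i(g_i)\le\|K\|\sum_i\var h_i(g_i),
\]
because the entrywise powers of $K$ have norm at most $\|K\|$. The $l$th martingale difference of $\psi(\bm Y_i)$ is a function of $g_i^1,\dots,g_i^l$ alone. Apply the inequality conditionally to each martingale difference of $\sum_iu_i\psi(\bm Y_i)$, and sum over $l$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Almost surely, the following holds for every $F$ and every sequence $\Lambda_d$ as in \eqref{eq:model}. The matrices $R_d$ are smoothly attainable with margin $F$ if and only if $\D(F,\nu)=0$. More precisely:
\begin{enumerate}
\item[(i)] If $\D(F,\nu)>0$, then every smooth sequence with margins $F$ satisfies
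\[
\liminf_{d\to\infty} d^{-1}\|\cov\bm X-R_d\|_1>0 .
\]
\item[(ii)] If $\D(F,\nu)=0$, then for each $\eps>0$ there is a vector with margins $F$ and
\[
\limsup_{d\to\infty} d^{-1}\|\cov\bm X-R_d\|_F^2\le\eps
\]
that can be drawn, given $O_d$ and $\Lambda_d$, with $O(d^3)$ arithmetic operations and evaluations of fixed functions.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a sequence $(O_d)$ with the properties in Proposition~\ref{prop:haar}. Since $\|A\|_1\le\sqrt d\,\|A\|_F$, part (i) implies the necessity of $\D=0$.

\medskip\noindent\emph{Proof of (i).} Suppose that $\bm X$ is smooth, has margins $F$, and satisfies $\|\cov\bm X-R_d\|_1=o(d)$ along a subsequence. We show that $\D(F,\nu)=0$.

Let $f=f_d$ be as in Definition~\ref{def:smooth}, with Lipschitz constant $L$. We may center $f$. By the Cauchy--Schwarz inequality, $\|\cov f(\bm Z)-R_d\|_1=o(d)$ as well. Write $\bm Z=\bm B_1$ for a Brownian motion $\bm B$, and put $f_t(\bm z)=\E f(\bm z+\sqrt{1-t}\,\bm Z)$. It\^o's formula gives
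\[
f(\bm Z)=\int_0^1H_t\,d\bm B_t,\qquad H_t=\nabla f_t(\bm B_t),\qquad\|H_t\|\le L .
\]
Let $\bar\sigma_t$ and $\bar\beta_t$ be the two averages on the left of \eqref{eq:unc} for $H=H_t$, and let $q_t=\E\|H_t\|_F^2/d$. Then $\int q_t\,dt\to1$.

We first show that the two averages concentrate. For a unit vector $\bm u$, Gaussian integration by parts gives
\[
\partial_{\bm u}\nabla f_t(\bm z)=(1-t)^{-1/2}\,\E\{\partial_{\bm u}f(\bm z+\sqrt{1-t}\,\bm Z)\bm Z^\top\}.
\]
By Bessel's inequality, the Frobenius norm of this matrix is at most $L/\sqrt{1-t}$. Both averages are $d^{-1/2}$-Lipschitz functions of $H$ in the Frobenius norm. By the Gaussian Poincar\'e inequality, their variances are at most $L^2/\{d(1-t)\}$. They are also at most $L^2$, so
\[
\int_0^1(\var\bar\sigma_t+\var\bar\beta_t)\,dt\le2L^2(1+\log d)/d\to0 .
\]
Take expectations in \eqref{eq:unc}. Since $\eps$ is arbitrary and $L^2=o(d)$, we obtain
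\begin{equation}\label{eq:nec}
\int_0^1\{q_t-(\E\bar\sigma_t)^2-(\E\bar\beta_t)^2\}^+dt\to0 .
\end{equation}

Let $J$ be uniform on $\{1,\dots,d\}$, independent of $\bm B$ and known at time $0$. Define
\[
\sigma_t=|H_t^\top\bm e_J|,\qquad \beta_t=\{\E(|H_t^\top\bm o_J|^2\mid J)\}^{1/2}.
\]
Then $\E\sigma_t^2=\E\beta_t^2=q_t$, $\E\sigma_t=\E\bar\sigma_t$ and $\E\beta_t\ge\E\bar\beta_t$. Hence $\int c(\sigma_t,\beta_t)\,dt\to0$ by \eqref{eq:nec}.

The $J$th component of $f(\bm Z)$ equals $\int\sigma_t\,dB_t$ for a scalar Brownian motion $B$, and its law tends to $F$ in $W_2$. Also $\int\beta_t^2\,dt=\bm o_J^\top\cov f(\bm Z)\,\bm o_J$. This differs from $\lambda_J$ in $L^1$ by at most $\|\cov f(\bm Z)-R_d\|_1/d$, so its law tends to $\nu$ in $W_1$. Lemma~\ref{lem:controls}(ii) now gives $\D(F,\nu)=0$.

\medskip\noindent\emph{Proof of (ii) and of sufficiency.} Suppose that $\D(F,\nu)=0$, and fix $\delta\in(0,1/4)$. We proceed in five steps.

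\medskip\noindent\emph{Step 1: parameters.} Choose controls with $\int c<\delta^6$. Choose $S$ so large that $\hat\sigma=\min(\sigma,S)$ and $\hat\beta=\min(\beta,S)$ satisfy
\begin{equation}\label{eq:trunc}
\int c(\hat\sigma_t,\hat\beta_t)\,dt<\delta^6,\qquad\int\E(\sigma_t^2-\hat\sigma_t^2)\,dt<\delta,\qquad\int\E(\beta_t^2-\hat\beta_t^2)\,dt<\delta .
\end{equation}
By Lemma~\ref{lem:controls}(i), we may replace $(\sigma,\beta)$ by a simple pair that still satisfies \eqref{eq:trunc}, has $\int\E\sigma_t^2\,dt\le2$, and has $\lambda=m^{-1}\sum_l\beta_l^2\sim\nu$. We may also require that the law of $\Psi=m^{-1/2}\sum_l\sigma_lg_l$ be within $\eta$ of $F$ in $W_2$. Here $\eta>0$ will be chosen in terms of $\delta$ and $S$ only.

Put
\[
N_l^2=\E\hat\sigma_l^2+\E\hat\beta_l^2,\qquad c_l=c(\hat\sigma_l,\hat\beta_l),\qquad\tilde\beta_l=\hat\beta_l+\delta N_l .
\]
Call the stage $l$ \emph{active} if $N_l\ge\delta$, $\E\hat\sigma_l\ge\delta N_l$ and $c_l\le\delta^5N_l^2$. For an active stage let $a=\hat\sigma_l/\E\hat\sigma_l-1$ and $b=\tilde\beta_l/\E\tilde\beta_l-1$. These are bounded in terms of $\delta$ and $S$. By \eqref{eq:var} and $\E\hat\beta_l\le N_l$,
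\[
\E a^2\,\E b^2\le\frac{(\E\hat\sigma_l)^2+c_l}{(\E\hat\sigma_l)^2}\cdot\frac{(\E\hat\beta_l)^2+c_l}{(\E\hat\beta_l)^2+\delta^2N_l^2}\le\frac{(1+\delta^3)(1+\delta^5)}{1+\delta^2}<1 .
\]
Regard $\sigma_l$ and $\beta_l$ as free variables. By Proposition~\ref{prop:words}, there is an $n=n(\delta,S)$ such that, at every active stage,
\begin{equation}\label{eq:profile}
E_\B(\hat\sigma_lww^*\hat\sigma_l)=p_l:=\theta_l\tilde\beta_l^2+\theta_l',\qquad\E p_l=\E\hat\sigma_l^2,\qquad0\le\theta_l'\le\delta\,\E\hat\sigma_l^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the construction.} Choose $d$ points $(\beta_{1j},\dots,\beta_{mj})$ in the compact support of $(\beta_1,\dots,\beta_m)$, with empirical distribution converging to its law. Label them so that the numbers $m^{-1}\sum_l\beta_{lj}^2$ are in the same order as the $\lambda_j$. The mean square difference between these two sequences then tends to $0$.

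Let $\bm\zeta^l,\bm\xi^l,\tilde{\bm\xi}^l$, $1\le l\le m$, be independent standard normal vectors in $\R^d$. At stage $l$, put
\[
\sigma_{li}=\sigma_l(\zeta_i^1,\dots,\zeta_i^l,g_i^1,\dots,g_i^{l-1}).
\]
If the stage is not active, put $\bm g^l=\tilde{\bm\xi}^l$. If it is active, let $w_l$ be the polynomial $w$ of Step~1 evaluated at the matrices
\[
\diag(\hat\sigma_{li}/\E\hat\sigma_l-1)\qquad\text{and}\qquad O_d\diag(\tilde\beta_{lj}/\E\tilde\beta_l-1)O_d^\top .
\]
Let $r_i$ be the norm of the $i$th row of $w_l$, let $\rho_i=(1-\delta)\hat\sigma_{li}/\sigma_{li}$, and put
\begin{equation}\label{eq:g}
g_i^l=\frac{\rho_i(w_l\bm\xi^l)_i+(1-\rho_i^2)^{1/2}\tilde\xi_i^l}{(\rho_i^2r_i^2+1-\rho_i^2)^{1/2}} .
\end{equation}
Finally, let $X_i=m^{-1/2}\sum_l\sigma_{li}g_i^l$. This takes $O(d^3)$ operations.

Given the past, $\bm g^l$ is normal with unit variances. Since $1-\rho_i^2\ge\delta$, its correlation matrix has norm at most $(\|w_l\|^2+1)/\delta\le\kappa$, where $\kappa\ge1$ depends only on $\delta$ and $S$. Thus Lemma~\ref{lem:var} applies to $\bm\zeta^1,\bm g^1,\dots,\bm\zeta^m,\bm g^m$. Each history $\bm Y_i=(\zeta_i^l,g_i^l)_l$ is standard normal, and $X_i=\Psi(\bm Y_i)$. By Chebyshev's inequality, the empirical distribution of the $\bm Y_i$ converges in probability to the standard normal law. If a prime denotes an independent run of the construction, then the empirical distribution of the pairs $(\bm Y_i,\bm Y_i')$ converges to the product law. To see this, condition on one run and apply the lemma to the other.

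\medskip\noindent\emph{Step 3: the covariance matrix.} We have $\cov\bm X=m^{-1}\sum_l\E Q_l$, where $Q_l$ is the conditional covariance matrix of $(\sigma_{li}g_i^l)_i$.

At an active stage, let $D=\diag(r_i^2-1)$. Then $\tr_dD^2=\tr_d\{D(w_lw_l^\top-I)\}$. This tends to $0$ in probability by Propositions~\ref{prop:haar}(i) and~\ref{prop:words}(i). So the denominators in \eqref{eq:g} tend to $1$ in mean square. Writing $\hat D=\diag(\hat\sigma_{li})$, we find that $Q_l$ is within $o_\P(\sqrt d)$, in Frobenius norm, of
\[
(1-\delta)^2\hat Dw_lw_l^\top\hat D+\diag\{\sigma_{li}^2-(1-\delta)^2\hat\sigma_{li}^2\}.
\]
In the free limit, the conditional expectation of this expression onto $\B$ is, by \eqref{eq:profile},
\[
\pi_l=(1-\delta)^2p_l+\E\sigma_l^2-(1-\delta)^2\E\hat\sigma_l^2 .
\]
At an inactive stage $Q_l=\diag(\sigma_{li}^2)$, and we put $\pi_l=\E\sigma_l^2$. In both cases $\pi_l$ is a function of $\beta_l$. Let $P_l=O_d\diag\{\pi_l(\beta_{lj})\}O_d^\top$. Then
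\[
d^{-1}\|\E Q_l-P_l\|_F^2=\E\tr_d\{(Q_l-P_l)(Q_l'-P_l)\}\to0,
\]
by bounded convergence and Propositions~\ref{prop:haar}(i) and~\ref{prop:words}(iii). With $\pi=m^{-1}\sum_l\pi_l$, it follows that
\begin{equation}\label{eq:covlim}
d^{-1}\|\cov\bm X-R_d\|_F^2\to\E(\pi-\lambda)^2 .
\end{equation}

\medskip\noindent\emph{Step 4: the error in the spectrum.} We claim that, at every stage,
\begin{equation}\label{eq:stage}
\E|\pi_l-\beta_l^2|\le\E(\sigma_l^2-\hat\sigma_l^2)+\E(\beta_l^2-\hat\beta_l^2)+\delta^2+12\delta N_l^2+\delta^{-5}c_l .
\end{equation}
At an active stage, $\E|\pi_l-p_l|\le\E(\sigma_l^2-\hat\sigma_l^2)+4\delta N_l^2$. Since $\E(\tilde\beta_l^2-\hat\beta_l^2)\le3\delta N_l^2$, \eqref{eq:profile} gives
\[
\E|p_l-\hat\beta_l^2|\le2\theta_l'+|\E\hat\sigma_l^2-\E\hat\beta_l^2|+2\E(\tilde\beta_l^2-\hat\beta_l^2)\le c_l+8\delta N_l^2 .
\]
At an inactive stage we must bound the mean absolute difference between $\hat\beta_l^2$ and $\E\hat\sigma_l^2$. It is at most $N_l^2$, which suffices if $N_l<\delta$ or $c_l>\delta^5N_l^2$. Otherwise $\E\hat\sigma_l<\delta N_l$, so $\var\hat\beta_l\le2\delta^2N_l^2$ by \eqref{eq:var}. The difference is then at most $c_l+4N_l(\var\hat\beta_l)^{1/2}\le c_l+6\delta N_l^2$. This proves \eqref{eq:stage}.

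Averaging over $l$ and using \eqref{eq:trunc}, we obtain $\E|\pi-\lambda|\le40\delta$. At an active stage $\theta_l\le1$, because $\E\hat\sigma_l^2\le\E\hat\beta_l^2+c_l\le\E\tilde\beta_l^2$. Hence $\pi_l\le2\beta_l^2+N_l^2+\E\sigma_l^2$ at every stage, and $0\le\pi\le2\lambda+5$. Since $\nu$ has compact support, the limit in \eqref{eq:covlim} is $O(\delta)$.

\medskip\noindent\emph{Step 5: margins and smoothness.} The law of $\Psi$ is continuous, so there is a monotone function $T$ with $T(\Psi)\sim F$ and $\E\{T(\Psi)-\Psi\}^2\le\eta^2$. Let $X_i^*=T(X_i)$. By Lemma~\ref{lem:var}, $\|\cov\bm X\|\le2\kappa$ and $\|\cov(\bm X^*-\bm X)\|\le\kappa\eta^2$. Hence $\|\cov\bm X^*-\cov\bm X\|\le4\kappa\eta$. Taking $\eta=\delta/\kappa$ proves (ii).

It remains to check smoothness. Let $\Omega$ be the set of inputs $(\bm\zeta^l,\bm\xi^l,\tilde{\bm\xi}^l)_l$ for which all entries of $\tilde{\bm\xi}^l$ and of $v\bm\xi^l$ are at most $\log d$ in absolute value, for every $l$ and every alternating word $v$ of length at most $n$ in the two matrices of stage $l$. These entries are conditionally normal with bounded variance, so $\P(\Omega^c)\le d^{-2}$ for large $d$.

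Compare two inputs in $\Omega$, and change the diagonal letters of each word one at a time. This shows that $w_l\bm\xi^l$ is Lipschitz in $((\sigma_{li})_i,\bm\xi^l)$ with constant $O(\log d)$. The vector $(r_i)$ is Lipschitz in $(\sigma_{li})_i$ with constant $O(1)$, because $w_l$ is so in the Frobenius norm. By \eqref{eq:g} and induction on $l$, the vector $\bm X$ is Lipschitz on $\Omega$ with constant $O(\log^{m+1}d)$.

Extend this map by Kirszbraun's theorem and truncate its components at $\pm\log^2d$. The resulting map $f_d$ agrees with $\bm X$ on $\Omega$, and $\E|\bm X^*-f_d|^2\le2\delta^2d+o(d)$. Letting $\delta\to0$ sufficiently slowly with $d$ gives a smooth sequence, as required.
\end{proof}

\section{Applications}

In this section all statements about smooth attainability hold almost surely.

\subsection{Linear correlation with given margins}

Let $q=F^{-1}\circ\Phi$, where $\Phi$ is the standard normal distribution function. Let $\rho_F=\E\{q(Z)Z\}$, which is the largest possible correlation between a variable with law $F$ and a normal variable. Suppose that the NORTA method is applied to a latent matrix $P$ of bounded norm with uniformly small off-diagonal entries. By a Hermite expansion, it produces the covariance matrix $\rho_F^2P+(1-\rho_F^2)I$, up to $o(\sqrt d)$ in Frobenius norm. It therefore needs
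\begin{equation}\label{eq:norta}
\min\operatorname{supp}\nu+\rho_F^2\ge1 .
\end{equation}
For general smooth constructions, an average takes the place of the minimum.

\begin{corollary}\label{cor:pearson}
Let $r=(\int\sqrt x\,d\nu(x))^2$.
\begin{enumerate}
\item[(i)] If $R_d$ is smoothly attainable with margin $F$, then $r+\rho_F^2\ge1$.
\item[(ii)] If $q$ is locally absolutely continuous, $\E q'(Z)^2<\infty$ and $r+\rho_F^2/\E q'(Z)^2\ge1$, then $R_d$ is smoothly attainable with margin $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take any controls and put $V=\int(\E\sigma_t)^2dt$ and $U=\int(\E\beta_t)^2dt$. The variable $\int\E\sigma_t\,dB_t$ is normal with variance $V$, and its covariance with $\int\sigma_t\,dB_t$ is $V$. Hence $V\le\rho_F^2$. Also $U=\E\int\beta_t\,\E\beta_t\,dt\le\sqrt U\,\E\sqrt\lambda$, so $U\le r$. Finally, $1=\int\E\sigma_t^2\,dt\le V+U+\int c$.

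For (ii), the process $\sigma_t=\E\{q'(B_1)\mid B_t\}$ is an $F$-control with $\E\sigma_t=\rho_F$ and $\E\sigma_t^2\le\E q'(Z)^2$. Take $\beta_t^2=\lambda\,\E\sigma_t^2$ with $\lambda\sim\nu$. Then $(\E\beta_t)^2=r\,\E\sigma_t^2$, and \eqref{eq:main} holds.
\end{proof}

\begin{example}
For a uniformly distributed correlation matrix, $r=64/(9\pi^2)\approx0.72$, and \eqref{eq:norta} fails for every non-normal margin. Let $F$ be the standardized law of $e^{sZ}$. Then $\rho_F^2=s^2/(e^{s^2}-1)$ and $\rho_F^2/\E q'(Z)^2=e^{-s^2}$. The matrix is therefore smoothly attainable with this lognormal margin if $s\le1.1$, and it is not if $s\ge1.5$.
\end{example}

\subsection{Kendall rank correlation matrices}

Let $F_\pm$ be the uniform distribution on $\{-1,1\}$. The Kendall's tau matrix of a vector $\bm U$ with uniform margins is the covariance matrix of $\sign(\bm U-\bm U')$, where $\bm U'$ is an independent copy. This sign vector is smooth if $\bm U$ is smooth, or if $\bm U$ has an elliptical copula whose correlation matrix has norm $o(d/\log d)$.

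Conversely, let $\bm X$ have margins $F_\pm$ and let $U$ be an independent uniform variable. Then $\{\bm1+(2U-1)\bm X\}/2$ has an extremal mixture copula with Kendall's tau matrix $\cov\bm X$ \citep{MNS}. Smooth attainability with margin $F_\pm$ is thus the relevant notion for Kendall's tau.

Elliptical copulas are subject to \eqref{eq:norta} with $\rho_F^2=2/\pi$, so they need the spectrum to stay above $1-2/\pi$. The next theorem shows that smooth constructions allow the spectrum to reach zero. It also determines, up to a logarithm, how much mass the spectrum can have near zero.

\begin{theorem}\label{thm:kendall}
Let $\nu^{-1}$ be the quantile function of $\nu$.
\begin{enumerate}
\item[(i)] We have $\D(F_\pm,\nu)=0$ if, for all $s\in[0,1]$,
\[
\int_0^s\nu^{-1}(u)\,du\ \ge\ \ell(s):=\frac2\pi\Big(\arcsin s+1-\sqrt{1-s^2}-s\Big).
\]
\item[(ii)] If $\D(F_\pm,\nu)=0$, then $\nu([0,x])\le Cx\log(1/x)$ for all $x\in(0,1/2)$, where $C$ is an absolute constant.
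\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\sigma$ be the volatility of the martingale $\E(\sign B_1\mid B_t)$, whose variance is $(2/\pi)\arcsin t$. Then
\[
(\E\sigma_t)^2=\frac2\pi,\qquad\E\sigma_t^2=\frac{2}{\pi\sqrt{1-t^2}} .
\]
Let $p_t=1-\sqrt{1-t^2}$, let $Y$ be uniform on $(0,1)$, and put $\beta_t^2=\bm 1_{\{Y\le p_t\}}\E\sigma_t^2/p_t$. Then \eqref{eq:main} holds with equality. The substitution $t=\sin\vartheta$ gives
\[
\int_0^1\beta_t^2\,dt=\frac2\pi\Big(\sqrt{\frac{2-Y}{Y}}-1\Big).
\]
The quantile function of this variable is $\ell'$. The hypothesis says that $\nu$ lies below its law in the convex order, so Lemma~\ref{lem:controls}(iii) applies.

For (ii), let $\eta>0$ be small and take controls with $\int c\le\eta^3$. Put $M_t=\int_0^t\sigma\,dB$, and choose $t_0$ with $\int_{t_0}^1\E\sigma_t^2\,dt=\eta$. Since $M_1=\pm1$, the increment $\Delta=M_1-M_{t_0}$ satisfies $|\Delta|\le2$ and $\E|\Delta|=\E(1-M_{t_0}^2)=\eta$.

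Let $V=\int_{t_0}^1(\E\sigma_t)^2dt$. As in the proof of Corollary~\ref{cor:pearson}, $\sqrt V=\E(\Delta Z)$ for a standard normal variable $Z$. With $z=\sqrt{2\log(1/\eta)}$, we obtain
\[
\sqrt V\le z\eta+2\E(|Z|-z)^+\le(z+2)\eta .
\]
By \eqref{eq:var}, $\int_{t_0}^1\var\beta_t\,dt\le V+\eta^3$. Since $\int_{t_0}^1\E\beta_t^2\,dt\ge\eta-\eta^3$, it follows that $\int_{t_0}^1(\E\beta_t)^2dt\ge\eta/2$. On the event $\{\lambda\le\eta/8\}$, the triangle inequality in $L^2(t_0,1)$ then gives $\int_{t_0}^1(\beta_t-\E\beta_t)^2dt\ge\eta/8$. By Markov's inequality,
\[
\nu([0,\eta/8])\le8(V+\eta^3)/\eta=O\{\eta\log(1/\eta)\}.\qedhere
\]
\end{proof}

We now return to the three ensembles of Section~\ref{sec:def}.

\begin{corollary}\label{cor:ensembles}
Consider smooth attainability with margin $F_\pm$.
\begin{enumerate}
\item[(a)] There is a constant $\gamma^*\in(1,3/2]$ such that sample correlation matrices with $n/d\to\gamma$ are smoothly attainable if and only if $\gamma\ge\gamma^*$.
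\item[(b)] Uniformly distributed correlation matrices are not smoothly attainable.
\item[(c)] The matrices $I+tG$ are smoothly attainable for all $t\in[0,1/2]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\nu_1([0,x])\sim2\sqrt x/\pi$ as $x\to0$, Theorem~\ref{thm:kendall}(ii) gives (b).

A sample covariance matrix is the average of those of its subsamples of a given size. By Jensen's inequality for trace functions, $\nu_\gamma$ therefore decreases with $\gamma$ in the convex order. By Lemma~\ref{lem:controls}, the set of $\gamma$ with $\D(F_\pm,\nu_\gamma)=0$ is closed and increasing, and by (b) it excludes $1$. For (a) it remains to show that it contains $3/2$.

The law $\nu_{3/2}$ has support in $[0.033,3.3]$, density at most $1.17$ and variance $2/3$. Its integrated quantile function is therefore at least each of
\[
0.033s+0.427s^2,\qquad s-\sqrt{2s(1-s)/3},\qquad1-3.3(1-s).
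\]
These dominate $\ell$ on $[0,0.7]$, $[0.7,0.8]$ and $[0.8,1]$, respectively. To check this, note that $\ell$ has a power series with nonnegative coefficients that starts at $s^2$, and that $\ell(0.7)<0.230$, $\ell(0.75)<0.278$, $\ell(0.8)<0.336$ and $\ell(1)=1$.

In (c), $\nu$ is a semicircle law with center $1$ and radius at most $1$. It lies below the uniform law on $[0,2]$ in the convex order, so its integrated quantile function is at least $s^2\ge\ell(s)$.
\end{proof}

For comparison, condition \eqref{eq:norta} for elliptical copulas reads $\gamma\ge(1-\sqrt{1-2/\pi})^{-2}\approx6.34$ in case (a) and $t\le1/\pi$ in case (c).

\section{Hardness of simulating a typical Kendall's tau matrix}\label{sec:lattice}

\citet[Theorem~6]{Hansen} showed that a uniformly distributed correlation matrix is an attainable Kendall's tau matrix with probability tending to $1$. Corollary~\ref{cor:ensembles}(b) excludes smooth constructions for such a matrix. We close by considering arbitrary efficient algorithms.

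Consider an algorithm that receives a $d\times d$ matrix $R$, rounded to polynomially many binary digits, and returns a random vector $\bm X\in\{-1,1\}^d$. We say that it \emph{simulates} $R$ if $|\E X_iX_j-R_{ij}|\le d^{-3}$ for all $i,j$. Two draws from any copula with Kendall's tau matrix $R$ yield such a vector.

We use the following theorem of \citet[Proposition~5.7]{GPV}, which refines results of \citet{Ajtai} and \citet{MR}. Let $n$, $b$ and the prime $q$ be polynomially bounded in $k$, with $q/(b\sqrt{k\log k})\to\infty$. Suppose that a polynomial-time algorithm, given a uniform matrix $A\in\Z_q^{k\times n}$, finds with inverse polynomial probability a nonzero integer vector $\bm z$ with $A\bm z\equiv\bm0 \pmod q$ and $|\bm z|\le b$. Then the shortest independent vectors problem (SIVP) can be approximated within a polynomial factor in every $k$-dimensional lattice, in probabilistic polynomial time. That this is impossible is a standard assumption of lattice cryptography.

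\begin{theorem}\label{thm:lattice}
Suppose that, for some $C_0$ and all large $d$, a probabilistic polynomial-time algorithm simulates a fraction at least $d^{-C_0}$, by volume, of the attainable $d\times d$ Kendall's tau matrices. Then SIVP can be approximated within a polynomial factor in the worst case, in probabilistic polynomial time.
\end{theorem}

\begin{proof}
Let $d=k^{10}$ and let $q\in[d^2,2d^2]$ be prime. The last $k$ columns of a uniform matrix in $\Z_q^{k\times(d+k)}$ form an invertible matrix with probability at least $1/4$, and we may then multiply by its inverse. It therefore suffices, given a uniform $A\in\Z_q^{k\times d}$, to find $\bm x\in\{-1,1\}^d$ and $\bm z\in\Z^k$ with
\begin{equation}\label{eq:sis}
A\bm x\equiv\bm z\pmod q,\qquad|\bm x|+|\bm z|\le q/k^2 .
\end{equation}
We do this by hiding $A$ in the eigenvectors that belong to the smallest eigenvalues of a correlation matrix. Real quantities are computed to polynomially many digits, which changes all probabilities negligibly.

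Draw a Wishart matrix $\Sigma_0$ with $d+1$ degrees of freedom and mean $I$. Let $D_0$ be its diagonal, and let $V_0$ be the span of the eigenvectors of its $k$ smallest eigenvalues. Write $[\cdot]$ for rounding to the nearest integer. Draw a $d\times k$ matrix $\Gamma$ with independent standard normal entries, conditioned on
\begin{equation}\label{eq:plant}
[qkD_0^{1/2}\Gamma]\equiv A^\top\pmod q .
\end{equation}
Rejection sampling does this entry by entry in polynomial time. For $s^2\ge1/2$, the density of $ksZ$ modulo $1$ is within $e^{-ck^2}$ of the uniform density. Since $A$ is uniform, the law of $(\Sigma_0,\Gamma)$ is therefore negligibly far, in total variation, from that in which $\Gamma$ is standard normal and independent of $\Sigma_0$. We calculate under the latter law.

Let $V$ be the column space of $\Gamma$. Choose $H$ uniformly among the orthogonal maps that send $V_0$ to $V$ and fix $(V_0+V)^\perp$ pointwise. The matrix $\Sigma=H\Sigma_0H^\top$ has the same eigenvalues as $\Sigma_0$ and an orthogonally invariant law, so it is again Wishart. Let $D$ be its diagonal. Then $R=D^{-1/2}\Sigma D^{-1/2}$ is a uniformly distributed correlation matrix. By Hansen's theorem, the algorithm simulates $R$ with probability at least $d^{-C_0}/2$.

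Let $\Pi$ be the projection onto $V_0+V$. Outside an event of negligible probability, the following bounds hold.
\begin{enumerate}
\item[(1)] $\|\Sigma_0\|\le5$, the entries of $D_0$ lie in $[1/2,2]$, and each column of $\Gamma$ has squared norm at most $2d$.
\item[(2)] The $k$th smallest eigenvalue of $\Sigma_0$ is at most $Ck^2/d^2$.
\item[(3)] $|\Pi\bm e_i|^2$ and $|\Pi\Sigma_0\bm e_i|^2$ are at most $Ck/d$ for all $i$.
\end{enumerate}
The bounds in (1) are standard. \citet{Szarek} proved (2) for square Gaussian matrices, with failure probability $O(e^{-ck^2})$, and the extra column is handled by interlacing. For (3), note that $V_0$ is a uniformly random subspace that is invariant under $\Sigma_0$. Given $\Sigma_0$, the orthogonal complement of $V_0$ in $V_0+V$ is a uniformly random $k$-dimensional subspace of $V_0^\perp$.

We have $H^\top\bm e_i=\bm e_i+\bm v$ with $\bm v\in V_0+V$ and $|\bm v|\le2|\Pi\bm e_i|$. Thus (3) gives $\|D-D_0\|\le Ck/d$. Let $\bm y$ be a column of $\Gamma$ and let $\bm u=D_0^{1/2}\bm y$. Since $V$ is spanned by the eigenvectors of the $k$ smallest eigenvalues of $\Sigma$,
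\[
\bm u^\top R\bm u\le2\bm y^\top\Sigma\bm y+10\,\|D^{-1/2}D_0^{1/2}-I\|^2|\bm y|^2\le Ck^2/d .
\]
Run the algorithm on $R$ and call its output $\bm x$. If it simulates $R$, then
\[
\E(\bm u^\top\bm x)^2\le\bm u^\top R\bm u+d^{-2}|\bm u|^2\le Ck^2/d .
\]
Summing over the columns and applying Markov's inequality, we find that $|\Gamma^\top D_0^{1/2}\bm x|\le Ck^{3/2}d^{-1/2}$ with probability at least $1/2$. Put $\bm z=[qkD_0^{1/2}\Gamma]^\top\bm x$. Then $\bm z\equiv A\bm x$ by \eqref{eq:plant}, and
\[
|\bm z|\le Cqk^{5/2}d^{-1/2}+d\sqrt k=O(qk^{-5/2}).
\]
Hence \eqref{eq:sis} holds for large $k$ with inverse polynomial probability.
\end{proof}

\appendix

\section{Additional material on controls}\label{app:A}

\noindent\emph{Proof of Lemma~\ref{lem:controls}.} For (i), approximate $\sigma$ by a bounded predictable step process on a fine uniform grid. Using extra independent uniform variables and conditional quantile transformations, we can write its $l$th value as a measurable function of $(\zeta_1,\dots,\zeta_l,g_1,\dots,g_{l-1})$, where all the $\zeta_l$ and $g_l$ are independent standard normal. Approximate these functions in $L^2$ by positive bounded Lipschitz functions. Let $\beta_l$ be the root mean square of $\beta$ over the $l$th interval. This preserves $\int\beta_t^2\,dt$ and converges to $\beta$ in $L^2$ as the grid is refined.

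For (ii), by (i) we may assume that the pair is simple. Realize it on a Wiener space with time interval $[-1,1]$. Put $\sigma=\beta=0$ on $[-1,0]$, and use that part of the path to generate the $\zeta_l$ and one further uniform variable. There is then a Wiener functional $X\sim F$ at $L^2$ distance $W_2(F,F')$ from $\int\sigma\,dB$. By martingale representation, $X=\int h\,dB$ with $\|h-\sigma\|_{L^2}=W_2(F,F')$. The process $|h|$ is an $F$-control for the Brownian motion $\int\sign(h)\,dB$, where $\sign0=1$, and it is no further from $\sigma$ than $h$ is.

Next, couple $\lambda'=\int\beta_t^2\,dt$ with $\lambda\sim\nu$ optimally for $W_1$. Replace $\beta$ by $\beta\sqrt{\lambda/\lambda'}$, or by $\sqrt\lambda$ on $[0,1]$ when $\lambda'=0$. The squared $L^2$ norm of this change is $\E(\sqrt\lambda-\sqrt{\lambda'})^2\le W_1(\nu,\nu')$. The claim follows from the Lipschitz property of $\int c$.

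For (iii), let $\tilde\nu$ lie below $\nu$ in the convex order and let $\beta$ be a $\nu$-control. By Strassen's theorem there is a variable $\tilde\lambda\sim\tilde\nu$ with $\E(\lambda\mid\tilde\lambda)=\tilde\lambda$. Then $\{\E(\beta_t^2\mid\tilde\lambda)\}^{1/2}$ is a $\tilde\nu$-control. It has the same second moment as $\beta_t$ and at least the same mean. \qed

\section{Additional material on free variables}\label{app:B}

We use three known results on Haar orthogonal matrices.
\begin{enumerate}
\item[(A)] Bounded deterministic matrices and their rotations by $O_d$ are asymptotically free in expectation \citep{CS}.
\item[(B)] A function on the special orthogonal group that is $L$-Lipschitz in the Frobenius norm deviates from its mean or median by more than $t$ with probability at most $Ce^{-cdt^2/L^2}$ \citep{Meckes}. Our functions are unchanged when a column of $O_d$ changes sign, so this applies to them.
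\item[(C)] Let $D_d,D_d'$ be deterministic real diagonal matrices of bounded norm, and let $\eps>0$. With probability tending to $1$, the spectrum of $D_d+O_dD_d'O_d^\top$ lies within $\eps$ of the spectrum of the sum of free copies of $D_d$ and $D_d'$. This is a case of strong asymptotic freeness. It is due to \citet{CM} for the unitary group; for the orthogonal case see \citet{FSW} and \citet[Theorem~D.3]{ZJVM}.
\end{enumerate}
Since (A) and (C) hold for every sequence of bounded matrices, they hold uniformly over such matrices.

\medskip\noindent\emph{Proof of Proposition~\ref{prop:haar}.} For (i), the normalized trace is an $O(d^{-1/2})$-Lipschitz function of $O_d$. By (A) and (B), a fixed deviation from the free value has probability at most $e^{-cd^2}$ for large $d$. The diagonal matrices have a net of size $e^{Cd}$ in operator norm. A union bound and the Borel--Cantelli lemma complete the proof.

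For (ii), we first show that free positive invertible variables $s$ and $t$ with $\varphi(s),\varphi(t)\le\alpha$ satisfy
\begin{equation}\label{eq:harm}
s^{-1}+t^{-1}\ge1/\alpha .
\end{equation}
In the $L^2$ space of the free product, let $P$ be the projection onto the span of $1$ and the reduced words that begin with a letter from the algebra of $t$. By freeness, $PsP=\varphi(s)P$. For any vector $x$, taking $y=Px/\alpha$ gives
\[
\langle x,s^{-1}x\rangle\ge2\operatorname{Re}\langle x,y\rangle-\langle y,sy\rangle\ge\|Px\|^2/\alpha .
\]
The same holds for $t$ with the analogous projection $P'$. Since $P+P'\ge1$, \eqref{eq:harm} follows.

Let $1/\eps$ be an integer, and let $\mathcal S$ be the set of diagonal matrices $S$ with entries in $\{\eps,2\eps,\dots,1/\eps\}$ and $\tr_dS\le1+\eps$. For $S,T\in\mathcal S$, put $M=S^{-1}+O_dT^{-1}O_d^\top$. By (C) and \eqref{eq:harm}, the sum of the $k$ smallest eigenvalues of $M$ has median at least $k(1-2\eps)$ for large $d$. This sum is a $2\sqrt k/\eps$-Lipschitz function of $O_d$. By (B), it is less than $k(1-3\eps)$ with probability at most $Ce^{-cdk\eps^4}$.

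There are at most $\eps^{-4d}$ pairs $(S,T)$. Choose $k=k(\eps)$ large and apply the Borel--Cantelli lemma. Almost surely, for all large $d$, each such $M$ has fewer than $k$ eigenvalues below $1-3\eps$. Since $M$ is positive definite, every $H$ then satisfies
\begin{equation}\label{eq:dual}
\tr_d(HH^\top M)\ge(1-3\eps)(\|H\|_F^2-k\|H\|^2)/d .
\end{equation}
Given $H\ne0$, let $\sigma_i=|H^\top\bm e_i|$ and let $\bar\sigma$ be their average. Let $S_{ii}$ be the least element of $\{\eps,\dots,1/\eps\}$ that is at least $\min(\sigma_i/\bar\sigma,1/\eps)$. Then $S\in\mathcal S$ and $\sigma_i^2/S_{ii}\le\bar\sigma\sigma_i+\eps\sigma_i^2$. Hence
\[
\tr_d(HH^\top S^{-1})\le\bar\sigma^2+\eps\|H\|_F^2/d .
\]
Choose $T$ in the same way from the numbers $|H^\top\bm o_j|$. Substituting in \eqref{eq:dual} gives \eqref{eq:unc} with $5\eps$ in place of $\eps$. \qed

\medskip\noindent\emph{Proof of Proposition~\ref{prop:words}.} By freeness, distinct alternating words in $a$ and $b$ are orthogonal, and the $L^2$ norm of a word is the product of the norms of its letters. In particular $\omega\ge1$. If the words $v$ and $v'$ do not begin with $a$, then for $x\in\A$ freeness gives
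\[
\varphi(xvv'^*)=\varphi(v'^*xv)=\varphi(x)\varphi(v'^*v).
\]
Thus $E_\A(vv'^*)$ is the scalar $\varphi(v'^*v)$, which proves (i).

Let $v_k$ be the alternating word of length $k$ that does not begin with $b$. Then
\[
\omega(1+a)w=(1+b)\sum_{k<n}v_k+v_n+v_{n+1}.
\]
Exchanging the roles of the two algebras in the previous argument gives (ii), with
\[
\theta=\omega^{-2}\sum_{k<n}\|v_k\|_2^2,\qquad\theta'=\omega^{-2}(\|v_n\|_2^2+\|v_{n+1}\|_2^2).
\]
The bound on $\theta'$ follows from $\|v_k\|_2^2\le\{1+\varphi(a^2)\}\varrho^{\,k-1}$.

For (iii), $Q_r-E_\B Q_r$ is a linear combination of words $y_0x_1y_1\cdots x_ky_k$ with $k\ge1$. Here the $x_i\in\A_r$ are centered, the $y_i$ lie in $\B$, and $y_1,\dots,y_{k-1}$ are centered. Multiply one such word for $r=1$ by one for $r=2$, and read the product cyclically. At each of the two junctions, split the element of $\B$ into a scalar and a centered part.

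Where a scalar is taken, adjacent letters from $\A$ merge. The merged letter is centered, because one of the two independent algebras contributes exactly one centered factor to it. Each resulting term is therefore a single centered letter or an alternating product of centered letters, and has trace zero. \qed

\end{document}
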